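\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\done}{\hfill$\Box$}
\begin{document}

\begin{center}
{\Large\bf On the statistical independence of regular and chaotic
energy levels in the mixed regime}

Claude. Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} The claim that the Berry--Robnik law is the semiclassical
limit of the level statistics in mixed systems (Robnik and Prosen,
{\em J. Phys. A: Math. Gen.} {\bf 30} (1997) 8787) rests on three
assumptions. The eigenstates condense on the classical ergodic components,
each level sequence by itself has Poisson or random matrix statistics, and
the sequences are statistically independent. We prove that the third
assumption follows from the first two, for most values of any one parameter
whose classical level velocities distinguish the chaotic components. The
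parameter may be $\hbar$ itself, so the result applies to a single classical
Hamiltonian. The number of chaotic components may be infinite, and the
regular sequence need not be Poissonian. We show that condensation makes the
limiting level diagram a stationary system of straight lines, and that in
such a system a family of parallel lines with GOE or GUE statistics cannot
be correlated with the other lines. We also give conditions under which the
Poisson statistics of the regular levels can be derived as well.

\newpage

In rejecting the spacing distribution of Abul-Magd (1996), Robnik and Prosen
(1997) argue that the law of Berry and Robnik (1984) is the only possible
semiclassical limit when regular and chaotic motion coexist. The argument has
three ingredients. The first is the principle of uniform semiclassical
condensation (Percival 1973, Berry 1977, Robnik 1998), which divides the
spectrum into one regular and several chaotic sequences. The second is the
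statistics of each sequence by itself, taken to be Poissonian (Berry and
Tabor 1977) or of GOE or GUE type (Bohigas, Giannoni and Schmit 1984). The
third is the statistical independence of the sequences, which is what
produces the Berry--Robnik product formula. In this paper we derive the third
ingredient from the other two.

Independence is usually motivated by saying that states with disjoint
supports do not interact (Robnik 1998). This is not enough. Two identical
uncoupled copies of an ergodic system have perfectly separated eigenstates,
and yet their level sequences coincide. The product formula has good
numerical support (Prosen and Robnik 1994, Prosen 1998), but independence has
remained an input of the later theory. This is so for the extension to
infinitely many components (Makino and Tasaki 2003), for the corrections due
to tunnelling (Vidmar {\em et al} 2007, B\"acker {\em et al} 2011) and to
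localization (Batisti\'c and Robnik 2010), and for spacing ratios (Giraud
{\em et al} 2022). The closest rigorous work known to us concerns the first
ingredient. Gomes (2018), following Hassell (2010), used the motion of levels
with a parameter to prove Percival's division of the eigenstates for almost
every mushroom billiard. We too use level velocities, but in order to
determine the joint statistics of the sequences.

We first fix the setting. Let $H$ be a Schr\"odinger operator with smooth
scalar and vector potentials on a closed Riemannian manifold of dimension
$f\ge2$. Let $E_0$ be a regular value of the classical Hamiltonian and $\mu$
the normalized Liouville measure on this energy surface. The ergodic
components of positive measure are called chaotic and denoted by
$C_2,C_3,\dots$. The rest, $C_1$, is called regular. We put
$\rho_j=\mu(C_j)$.

Let $A$ be a smooth potential, or the self-adjoint quantization of a smooth
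compactly supported function. We denote its classical symbol by $a$, and let
$\|A\|\le M$. We write $a_T$ for the average of $a$ along a trajectory over
the time $T$, and $\bar a$ for its limit as $T\to\infty$. The value of
$\bar a$ on $C_j$, $j\ge2$, is $c_j$, and the distribution of $\bar a$ under
$\mu$ is $\Pi$. Consider
\begin{equation}
H_\lambda=H+\epsilon\lambda A,\qquad K=(H_\lambda-E_0)/\Delta,\qquad
0\le\lambda\le1 .
\end{equation}
Here $\Delta\propto\hbar^f$ is the mean level spacing given by Weyl's law,
and $\epsilon=\epsilon(\hbar)$ is arbitrary subject to
$\Delta\ll\epsilon\ll1$. All $H_\lambda$ thus have the same classical limit.
Let $x_n$ and $\psi_n$ be the eigenvalues and orthonormal eigenvectors of
$K$, and call $v_n=(\psi_n,A\psi_n)$ the velocity of the level. We study the
window $0\le x_n\le N=\hbar^\gamma/\Delta$, with fixed $0<\gamma<1$. Sums
over levels run over this window unless stated otherwise.

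We use two standard semiclassical facts, both uniform in $\lambda$ (Helffer,
Martinez and Robert 1987, Dimassi and Sj\"ostrand 1999). By Weyl's law, a
subinterval of the window of length $\delta N$ contains $\delta N+o(N)$
levels. By Egorov's theorem and the local Weyl law, the Heisenberg time
average $A_T$ of $A$ over a fixed time $T$ obeys
\begin{equation}\label{weyl}
N^{-1}\sum_n\bigl(\psi_n,p(A_T)\psi_n\bigr)\to\int p(a_T)\,d\mu
\end{equation}
for every polynomial $p$. The same holds for polynomials in several
observables.

To define the local statistics, choose $\lambda\in[0,1]$ and $X\in[0,N]$
uniformly at random, and form the configuration $\xi^\hbar$ of the points
$(x_n-X,v_n)$. Averages are denoted by $\av{\cdot}$, and $\xi(g)$ is the sum
of a function $g$ over the points of a configuration $\xi$. Suppose that the
levels are divided into sequences $j=1,2,\dots$, with configurations
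$\xi_j^\hbar$, all choices being measurable in $\lambda$. The mean densities
are bounded. Hence every sequence $\hbar\to0$ has a subsequence along which
$(\xi^\hbar,\xi_1^\hbar,\xi_2^\hbar,\dots)$ converges in law. We call the
result $(\xi,\xi_1,\xi_2,\dots)$ a {\em limit}. Our hypotheses are as
follows.

{\bf (C)} {\em Condensation.} As $\hbar\to0$,
\[
\Bigl\langle N^{-1}\sum_{n\ {\rm in\ sequence}\ j}|v_n-c_j|\Bigr\rangle\to0
\quad(j\ge2),\qquad
\Bigl\langle N^{-1}\sum_n v_n^2\Bigr\rangle\to\int\bar a^2\,d\mu .
\]

{\bf (G)} {\em Chaotic sequences.} For each $j\ge2$ the positions in
$\xi^\hbar_j$, taken by themselves, converge in law to the bulk GOE or GUE
point process of density $\rho_j$.

{\bf (R)} {\em Regular sequence.} In every limit $\xi_1$ has mean density
$\rho_1$, and the number $\nu$ of its levels in a unit interval obeys
$\av{\exp(\kappa\sqrt\nu)}<\infty$ for some $\kappa>0$.

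{\bf (D)} {\em Distinct velocities.} For each $j\ge2$ we have
$\bar a\ne c_j$ almost everywhere outside $C_j$.

Hypothesis (C) is the principle of uniform semiclassical condensation, tested
on the single observable $A$. Hypothesis (R) holds in particular if the
regular sequence is Poissonian. The only addition to the usual assumptions is
the classical condition (D), which excludes the two identical copies above.
It is generic. Indeed, let $a$ be a Gaussian random function whose law has
full support among the continuous functions on the energy surface. For almost
every $z\notin C_j$ the variable $\bar a(z)-c_j$ is then a nondegenerate
Gaussian, so (D) holds almost surely by Fubini's theorem.

For an individual operator $H_\lambda$ let $E(S)$ be the fraction of
$X\in[0,N]$ for which $(X,X+S]$ contains no level. Let $E_{\rm reg}(S)$ be
the same quantity for the regular sequence alone. For $j\ge2$ let $E_j$ be
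the exact GOE or GUE gap probability at unit density, according to (G).

{\bf Theorem 1.} {\em Assume (C), (G), (R) and (D).

(i) In every limit the sequences $\xi_1,\xi_2,\dots$ are mutually
independent.

(ii) For every $S>0$, as $\hbar\to0$,
\begin{equation}\label{product}
\int_0^1\Bigl|E(S)-E_{\rm reg}(S)\prod_{j\ge2}E_j(\rho_jS)\Bigr|\,
d\lambda\to0 .
\end{equation}

(iii) If the regular sequence by itself tends to a Poisson process, then the
cumulative spacing distribution of $H_\lambda$ converges, in measure with
respect to $\lambda$, to that of the Berry--Robnik density}
\begin{equation}\label{br}
P(S)=\frac{d^2}{dS^2}\Bigl[e^{-\rho_1S}\prod_{j\ge2}E_j(\rho_jS)\Bigr].
\end{equation}

The absolute value in (\ref{product}) is inside the integral, so (ii) and
(iii) concern individual spectra. Moreover, no external parameter is needed.

{\bf Corollary.} {\em Let $H=-\frac12\hbar^2\nabla^2+V$ and $A=V-E_0$.
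Suppose that (C), (G) and (R) hold for $H$ itself, with averaging over $X$
only. Suppose also that the mean potential energy of each chaotic component
differs from that of almost every trajectory outside it. Then there is a set
of values of $\hbar$, of Lebesgue density one at $\hbar=0$, along which the
integrand of (\ref{product}), evaluated for $H$, tends to zero for all $S$.
If the regular sequence is Poissonian, the spacing distribution of $H$ tends
to (\ref{br}) along such a set.}

The proof has a quantum part and a probabilistic part. The quantum part says
that condensed levels move like free particles while they are displaced by
any fixed number of mean spacings. Put
\[
\Phi_{s,t}(x,v)=(x-s+tv,\ v).
\]

{\bf Lemma 1.} {\em Under (C) the mean distribution of the $v_n$ tends to
$\Pi$, and the law of every limit $\xi$ is invariant under all
$\Phi_{s,t}$.}

{\em Proof.} Let $r_n=\|(A_T-v_n)\psi_n\|$. Since $(\psi_n,A_T\psi_n)=v_n$,
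we have $r_n^2=(\psi_n,A_T^2\psi_n)-v_n^2$. Thus (\ref{weyl}) and (C) give
\begin{equation}\label{sigma}
\Bigl\langle N^{-1}\sum_n r_n^2\Bigr\rangle\to
\int(a_T^2-\bar a^2)\,d\mu=:\sigma_T^2 ,
\end{equation}
and $\sigma_T\to0$ as $T\to\infty$ by the ergodic theorem. By the spectral
theorem,
\[
|(\psi_n,p(A_T)\psi_n)-p(v_n)|\le r_n\max_{[-M,M]}|p'| .
\]
Inserting this in (\ref{weyl}) and letting $T\to\infty$ proves the first
assertion.

Invariance under $\Phi_{s,0}$ is clear, because $N\to\infty$. Now fix $t$ and
$T$, and let primes refer to $\lambda'=\lambda+t\Delta/\epsilon$, so that
$K'=K+tA$. We discard those $\lambda$ for which $\lambda'\notin[0,1]$. Their
measure tends to zero, and the primed configuration $\xi'^\hbar$ has the same
limiting law as $\xi^\hbar$. We shall match the two spectra by means of the
weights $p_{nm}=|(\psi_n,\psi'_m)|^2$.

Over the whole spectrum the rows and columns of $(p_{nm})$ sum to one, and
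\[
\sum_{{\rm all}\ m}p_{nm}(x'_m-x_n)^2=t^2\|A\psi_n\|^2\le t^2M^2 .
\]
A level further than $\delta N$ from the ends of the window therefore sends
weight at most $(tM/\delta N)^2$ outside it. Each window contains $N+o(N)$
levels, and $\delta$ is arbitrary. Hence, when both indices are restricted to
the window, the row sums and the column sums fall short of one by a total of
$o(N)$.

Next we compare positions. Put $\theta=T\Delta/\hbar$, which tends to zero
because $f\ge2$. With $A(\tau)=e^{i\tau K}Ae^{-i\tau K}$ we have
$A_T=\theta^{-1}\int_0^\theta A(\tau)\,d\tau$. Define
\[
Q=\int_0^\theta(1-\tau/\theta)A(\tau)\,d\tau .
\]
Then $\|Q\|\le M\theta/2$, and integration by parts gives $i[K,Q]=A_T-A$.
The vector $\chi_n=(1+itQ)\psi_n$ differs from $\psi_n$ by $O(\theta)$ and
satisfies
\[
(K'-x_n-tv_n)\chi_n=t(A_T-v_n)\psi_n+it^2(A-v_n)Q\psi_n .
\]
With $d(y)=\min(|y|,1)$ it follows that
\begin{equation}\label{pos}
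\Bigl(\sum_m p_{nm}\,d(x'_m-x_n-tv_n)^2\Bigr)^{1/2}
\le\|d(K'-x_n-tv_n)\psi_n\|\le|t|\,r_n+O(\theta).
\end{equation}

To compare velocities we use the identity
\[
(v'_m-v_n)(\psi_n,\psi'_m)=\bigl((A_T-v_n)\psi_n,\psi'_m\bigr)
-\bigl(\psi_n,(A_T-v'_m)\psi'_m\bigr).
\]
Duhamel's formula gives $\|A_T-A'_T\|=O(\theta)$. By Bessel's inequality,
\begin{equation}\label{vel}
\sum_{n,m}p_{nm}(v'_m-v_n)^2\le2\sum_n r_n^2
+2\sum_m\bigl(r'_m+O(\theta)\bigr)^2 .
\end{equation}

For a Lipschitz function $g$ of compact support,
\[
\int|g(y-X,v)-g(y'-X,v')|\,dX\le C\bigl(d(y-y')+|v-v'|\bigr).
\]
Apply this with $(y,v)=(x_n+tv_n,v_n)$ and $(y',v')=(x'_m,v'_m)$, and sum
with the weights $p_{nm}/N$. The missing weight contributes $o(1)$. By
(\ref{sigma})--(\ref{vel}) and the Cauchy--Schwarz inequality,
\[
\limsup_{\hbar\to0}\av{\,|(\Phi_{0,t}\xi^\hbar)(g)-\xi'^\hbar(g)|\,}
\le C\sigma_T ,
\]
with $C$ independent of $T$. Letting $T\to\infty$ shows that $\Phi_{0,t}\xi$
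and $\xi$ have the same law. \done

Each point $(x,v)$ can be drawn as the line $t\mapsto x+tv$. The limiting
level diagram is then a stationary line process in the sense of Davidson
(1974), and a chaotic sequence is a family of parallel lines in it.
Stationarity alone does not give independence. Take three picket fences
$\mathbb Z+\varphi_0$, $\mathbb Z+\varphi_1$ and
$\mathbb Z+2\varphi_1-\varphi_0$, with velocities $0,1,2$ and independent
uniform phases $\varphi_0,\varphi_1$. They form such a process, and the first
is determined by the other two.

What distinguishes random matrix spectra is that they are {\em tail trivial}.
This means that an event which, for every $R$, depends only on the points
outside $[-R,R]$ has probability zero or one. Assiotis and Suzuki (2026)
proved this for the ${\rm Sine}_\beta$ process for every $\beta>0$. The cases
$\beta=1,2$ are the bulk GOE and GUE processes, the second case having been
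known before.

{\bf Lemma 2.} {\em Let $\xi$ be a point process on $\mathbb R\times[-M,M]$
whose law is invariant under all $\Phi_{s,t}$. Let $\eta$ consist of its
points with a given velocity $c$, and $\zeta$ of all the others. Suppose that
$\eta$ is tail trivial, and that the number $\nu$ of points of $\zeta$ in a
unit interval obeys $\av{\exp(\kappa\sqrt\nu)}<\infty$ for some $\kappa>0$.
Then $\eta$ and $\zeta$ are independent.}

The idea is to count information. What the lines of $\zeta$ do, on time
average, next to $L$ lines of $\eta$ can be read off from a sparse sample of
$\zeta$. The sample takes only $o(L)$ bits to describe, too few to be
correlated with $L$ levels of a tail trivial sequence. The last step is a
form of the classical disjointness of K-systems from systems of zero entropy
(see Furstenberg 1967), and the sampling is in the spirit of Maurey's
empirical method.

{\em Proof.} Replacing $v$ by $v-c$ we may take $c=0$. Let $g\ge0$ be a
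bounded Lipschitz function which vanishes unless $|x|\le R$ and $|v|\ge b$,
where $b>0$, and put $Y=\zeta(g)$. By H\"older's inequality
$\av{\exp(\kappa'\sqrt Y)}<\infty$ for some $\kappa'>0$. Let $F$ depend only
on the points of $\eta$ in $[-R,R]$, with $|F|\le1$ and $\av F=0$. We claim
that
\begin{equation}\label{claim}
\av{FY^k}=0,\qquad k=1,2,\dots
\end{equation}

Fix $k$ and $\ell>0$, and let the integer $L$ tend to infinity. Constants may
depend on everything except $L$ and the indices $i,l$. For $1\le i,l\le L$
put $s_i=i\ell$, $t_l=3Rl/b$ and
\[
F_i=F(\Phi_{s_i,0}\eta),\qquad Y_{il}=(\Phi_{s_i,t_l}\zeta)(g),\qquad
u_i=L^{-1}\sum_l Y_{il}^k .
\]
The points of $\eta$ do not move, so $(F_i,Y_{il})$ has the same law as
$(F,Y)$. Hence
\begin{equation}\label{start}
\av{FY^k}=\Bigl\langle L^{-1}\sum_iF_iu_i\Bigr\rangle .
\end{equation}

First we sample. Draw $k$ independent samples of $\zeta$, each retaining
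every point independently with probability $q=L^{-1/(2k)}$. Let
$Y^{(1)}_{il},\dots,Y^{(k)}_{il}$ be the values of $Y_{il}$ computed from the
samples, and put
\[
Z_{il}=q^{-k}\,Y^{(1)}_{il}\cdots Y^{(k)}_{il}.
\]
Given $\xi$, this variable has mean $Y_{il}^k$ and lies between $0$ and
$L^{1/2}Y_{il}^k$. Its variance is therefore at most $L^{1/2}Y_{il}^{2k}$.
A point with $|v|\ge b$ moves by at least $3R$ between consecutive times
$t_l$, so for fixed $i$ it contributes to at most one $Y_{il}$. Thus
$Z_{i1},\dots,Z_{iL}$ are independent given $\xi$, and
\begin{equation}\label{sample}
\Bigl\langle\Bigl(L^{-1}\sum_lZ_{il}-u_i\Bigr)^2\Bigr\rangle
\le L^{-1/2}\av{Y^{2k}} .
\end{equation}

Next we round. Only points with $|x|\le C_0L$ contribute to any $Y_{il}$, for
a suitable constant $C_0$. Keep the sampled points in this range and round
their $x$ and $v$ to multiples of $L^{-2}$. The arguments of $g$ change by
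$O(1/L)$. So $Z_{il}$ changes by at most $CL^{-1/2}\nu_{il}^k$, where
$\nu_{il}$ counts the points of $\Phi_{s_i,t_l}\zeta$ with $|x|\le R+1$. The
law of $\nu_{il}$ does not depend on $i,l,L$, and all its moments are finite.
Let $w_i$ be the value of $L^{-1}\sum_lZ_{il}$ after rounding. Together with
(\ref{sample}) we obtain
\begin{equation}\label{round}
\av{|w_i-u_i|}=O(L^{-1/4}).
\end{equation}

Now we count. The mean number of kept points is $O(qL)$. With probability
tending to one it is thus at most $L'=L^{1-1/(4k)}$. Each kept point, with
the label of its sample, has $O(L^5)$ possible rounded values, and these data
determine $w=(w_1,\dots,w_L)$. With probability tending to one, $w$ therefore
belongs to a nonrandom set of at most $(CL^5)^{L'}=e^{o(L)}$ vectors.

Finally we use the tail. Let $m_i$ be the conditional mean of $F_i$ given the
points of $\eta$ in $(-\infty,s_i-\ell+R]$. By stationarity
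$\av{|m_i|}=\alpha(\ell)$ does not depend on $i$. By reverse martingale
convergence and tail triviality, $\alpha(\ell)\to0$ as $\ell\to\infty$. The
$F_i-m_i$ are martingale differences bounded by $2$. For a fixed vector
$y\in[0,B]^L$ the inequality of Azuma (1967) gives
\[
{\rm Prob}\Bigl(\Bigl|\sum_iy_i(F_i-m_i)\Bigr|>\delta L\Bigr)
\le2\exp\Bigl(-\frac{\delta^2L}{8B^2}\Bigr).
\]
This still tends to zero after summation over $e^{o(L)}$ vectors. Hence the
bounded variable $L^{-1}\sum_i\min(w_i,B)(F_i-m_i)$ tends to zero in
probability, however $w$ depends on $\eta$. Also
\[
\av{u_i-\min(u_i,B)}\le\av{u_i^2}/B\le\av{Y^{2k}}/B .
\]
Letting $L\to\infty$ in (\ref{start}) and using (\ref{round}), we find
\[
\bigl|\av{FY^k}\bigr|\le\av{Y^{2k}}/B+B\,\alpha(\ell).
\]
Taking first $\ell\to\infty$ and then $B\to\infty$ proves (\ref{claim}).

Let $\Omega$ be an event of positive probability which depends on $\eta$ in a
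bounded interval. Enlarging $R$ if necessary, apply (\ref{claim}) with
$F=1_\Omega-{\rm Prob}(\Omega)$. We see that conditioning on $\Omega$ leaves
all moments of $Y$ unchanged. These moments determine the law, because
$\sqrt Y$ with an independent symmetric sign has a finite exponential moment.
Thus conditioning on $\Omega$ leaves $\av{e^{-\zeta(g)}}$ unchanged. As $g$,
$R$ and $b$ vary these averages determine the law of $\zeta$, and the events
$\Omega$ generate all events of $\eta$. \done

{\em Proof of Theorem 1.} In any limit $\sum_j\xi_j\le\xi$. By Lemma 1 and
Fatou's lemma the mean density of $\xi$ is at most $dx\,\Pi(dv)$. By (G) and
(R) the densities of the $\xi_j$ already add up to one, so both inequalities
are equalities. For $j\ge2$, (C) shows that all points of $\xi_j$ have
velocity $c_j$, while (D) gives $\Pi(\{c_j\})=\rho_j$. Hence $\xi_j$ consists
of exactly the points of $\xi$ with velocity $c_j$.

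It follows that $\xi_1+\dots+\xi_J$ is the restriction of $\xi$ to a fixed
set of velocities, and so its law is invariant under all $\Phi_{s,t}$. The
$k$-point functions of the GOE and GUE are Pfaffians or determinants with
bounded entries (Mehta 2004). By Hadamard's inequality they are at most
$C^kk^{k/2}$, so the level counts have all exponential moments. By (R) and
H\"older's inequality, every finite sum of the $\xi_j$ satisfies the moment
condition of Lemma 2. That lemma shows that each $\xi_j$, $2\le j\le J$, is
independent of the other $J-1$ sequences taken together. As $J$ is arbitrary,
this proves (i).

For (ii), note that the sequences $j>J$ hold a mean fraction at most
$\sum_{j>J}\rho_j+o(1)$ of the levels. Deleting them changes the left side of
(\ref{product}) by at most $2S$ times this amount. We may thus assume that
there are only $J$ sequences. Let $I_j(s)$ be the indicator that sequence $j$
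has no level in $(s,s+S]$, and put
\[
D(s)=\prod_{j=2}^JI_j(s)-\prod_{j=2}^JE_j(\rho_jS).
\]
The difference in (\ref{product}) equals $N^{-1}\int_0^NI_1D\,ds$. Average
first over intervals of a fixed length $L$, and then pass to a limit. Along
the corresponding subsequence the upper limit of the left side of
(\ref{product}) is at most
\[
\Bigl\langle\Bigl|\frac1L\int_0^LI_1D\,ds\Bigr|\Bigr\rangle
\le\Bigl(\frac1{L^2}\int_0^L\!\!\int_0^L
\bigl|\av{D(s)D(s')}\bigr|\,ds\,ds'\Bigr)^{1/2}.
\]
Here the averages refer to the limit, and we have used (i). Tail triviality
implies mixing, so by (i) again $\av{D(s)D(s')}\to0$ as $|s-s'|\to\infty$.
Letting $L\to\infty$ proves (ii), since every sequence $\hbar\to0$ has a
subsequence with a limit.

If the regular sequence is Poissonian, the same argument applied to
$I_1-e^{-\rho_1S}$ gives $E_{\rm reg}(S)\to e^{-\rho_1S}$ in measure. In
terms of the spacings $S_n$ between consecutive levels, Weyl's law gives
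\[
E(S)=N^{-1}\sum_n\max(S_n-S,0)+o(1).
\]
The sum is convex in $S$, with right derivative
$-N^{-1}\#\{n:S_n>S\}$. Convergence of convex functions to a differentiable
limit implies convergence of the derivatives, which proves (iii). \done

{\em Proof of the Corollary.} Take $\epsilon=\hbar$ and
$\hbar_\lambda=\hbar(1+\epsilon\lambda)^{-1/2}$. Then
\[
H_\lambda-E_0=(1+\epsilon\lambda)\bigl(H(\hbar_\lambda)-E_0\bigr).
\]
The two operators have the same eigenvectors. Their unfolded spectra differ
by a factor tending to one, and their windows by $o(N)$ levels. So the
hypotheses of Theorem 1 hold for $H_\lambda$, and its conclusions transfer to
$H(\hbar_\lambda)$. The errors therefore tend to zero in the mean over the
intervals $[\hbar(1+\hbar)^{-1/2},\hbar]$. Such intervals tile a right
neighbourhood of zero. Markov's inequality and a diagonal argument over
rational $S$ give the required set, and monotonicity extends the result to
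all $S$. \done

We now turn to the regular sequence, which Lemma 1 also constrains strongly.
Two kinds of clustering have to be excluded. One is systematic multiplets,
such as the doublets on pairs of tori related by time reversal, and the other
is bunching on large scales. We call a limit {\em unclustered} if almost
surely no two points of $\xi_1$ have the same velocity, and the number
variance of $\xi_1$ in an interval of length $L$ is $o(L^2)$.

{\bf Theorem 2.} {\em (i) Under the hypotheses of Theorem 1, the regular
sequence has the Poissonian two-level correlation function in every
unclustered limit.

(ii) Let $H_\lambda=H+\epsilon\sum_{k\ge1}\lambda_kA_k$, with independent
uniform $\lambda_k\in[0,1]$, and regard velocities as vectors. Suppose that
the symbols $a_k$ have a common compact support, are summable in every $C^m$
norm, and span a dense subspace of $L^2(\mu)$. Assume (G), (R), and (C) for
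each $A_k$. Then every unclustered limit is an independent superposition of a
Poisson sequence of density $\rho_1$ and the random matrix sequences. In
particular its spacing density is (\ref{br}).}

The argument for (i) is that of Davidson (1974) for line processes. The last
step in (ii) is the Poisson limit for independently displaced particles
(Dobrushin 1956). We use many parameters in (ii) because a stationary line
process without parallel lines need not be a mixture of Poisson processes
(Kallenberg 1977).

{\em Proof.} (i) The mean measure of ordered pairs of distinct regular points
is locally finite by (R), and is carried by $v\ne v'$. Disintegrate it over
$(v,v')$. By Lemma 1, almost every conditional measure in $(x,x')$ is
invariant under the translations $(tv-s,tv'-s)$ with rational $s,t$. These
are dense in the plane, so the conditional measure is a multiple of
$dx\,dx'$. The two-level correlation function is therefore constant, and the
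condition on the number variance fixes the constant at $\rho_1^2$.

(ii) The proof of Lemma 1 applies to each $\lambda_k$ in turn. We take test
functions depending on finitely many components of $v$, and use (\ref{vel})
for each component. Thus the law of $\xi$ is invariant under
$(x,v)\mapsto(x+\phi(v),v)$ whenever $\phi$ is a finite linear combination of
the components. Time averaging is the orthogonal projection onto the
invariant functions in $L^2(\mu)$. So the $\bar a_k$ span a dense subspace of
these, and the above $\phi$ are dense in $L^2(\Pi)$. In particular the
indicator of $C_j$ is a function of $(\bar a_k)$, which gives (D).

As in Theorem 1, $\xi$ has mean density $dx\,\Pi(dv)$, and the sequences are
identified by their velocities. Replacing $\phi$ by $\phi'$ changes the sum
of a compactly supported Lipschitz function by at most
$C\int|\phi-\phi'|\,d\Pi$ in the mean. The invariance therefore extends to
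all bounded measurable $\phi$. We may thus shift one chaotic sequence alone
by an arbitrary distance, and its mixing property makes it independent of all
the others.

Now divide the regular velocities into finitely many cells, and shift the
cells by independent amounts uniform in $[0,L]$. Only finitely many points
can reach a given bounded interval. Their velocities are distinct, so they
fall into different cells as the division is refined. Hence the law of
$\xi_1$ is unchanged when every point is displaced independently in this way.
For continuous $g(x)\ge0$ of compact support this gives
\[
\av{e^{-\xi_1(g)}}=\Bigl\langle\prod_{x\in\xi_1}\Bigl(1-\frac1L\int_0^L
\bigl(1-e^{-g(x+y)}\bigr)dy\Bigr)\Bigr\rangle .
\]
Each subtracted term is $O(1/L)$. By the condition on the number variance,
their sum tends in probability to $\rho_1\int(1-e^{-g})\,dx$. The right side
thus tends to the Laplace functional of the Poisson process. \done

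These results also settle, under the stated hypotheses, the status of the
rival formulae. Write now $E$ and $E_{\rm reg}$ for the gap probabilities in
a limit, put $E_{\rm ch}(S)=\prod_{j\ge2}E_j(\rho_jS)$, and let
$0<\rho_1<1$. By Theorem 1 the quantity which is additive over the sequences
is $-E'/E$, whereas Abul-Magd assumes additivity of the level repulsion
function $r=-E''/E'$. In the case (\ref{br}),
\[
r(0)=1-\sum_{j\ge2}\rho_j^2\ge\rho_1(2-\rho_1),
\]
which exceeds his value $\rho_1$. Even without the Poisson assumption we have
$-E_{\rm reg}'\le\rho_1$ and $-E_{\rm ch}'\le1-\rho_1$. The cumulative
spacing distribution $W=1+(E_{\rm reg}E_{\rm ch})'$ therefore obeys
\[
W(S)\ge\rho_1\bigl(1-E_{\rm ch}(S)\bigr)=\rho_1(1-\rho_1)S+o(S).
\]
So no repulsion $P(S)\propto S^\beta$ with $\beta>0$ survives in the limit,
whatever regular statistics compatible with (R) may occur.

In conclusion, statistical independence need not be postulated in the
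Berry--Robnik theory. When classical time averages distinguish the chaotic
components, it follows from condensation and from the statistics of the
separate sequences, for most values of one parameter or of $\hbar$. We have
not proved the condensation principle or the random matrix conjecture for a
single chaotic sequence. They remain hypotheses here, as they are for Robnik
and Prosen (1997). Nor does our argument give a rate of convergence, which
would be needed to describe the Brody-like regime at finite $\hbar$.

\section*{References}
\parskip=4pt

Abul-Magd A Y 1996 {\em J. Phys. A: Math. Gen.} {\bf 29} 1

Assiotis T and Suzuki K 2026 {\em Sine$_\beta$ is tail trivial},
arXiv:2610.10849

Azuma K 1967 {\em T\^ohoku Math. J.} {\bf 19} 357

B\"acker A, Ketzmerick R, L\"ock S and Mertig N 2011 {\em Phys. Rev. Lett.}
{\bf 106} 024101

Batisti\'c B and Robnik M 2010 {\em J. Phys. A: Math. Theor.} {\bf 43} 215101

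Berry M V 1977 {\em J. Phys. A: Math. Gen.} {\bf 10} 2083

Berry M V and Robnik M 1984 {\em J. Phys. A: Math. Gen.} {\bf 17} 2413

Berry M V and Tabor M 1977 {\em Proc. R. Soc. Lond. A} {\bf 356} 375

Bohigas O, Giannoni M-J and Schmit C 1984 {\em Phys. Rev. Lett.} {\bf 52} 1

Davidson R 1974 in {\em Stochastic Geometry} eds E F Harding and D G Kendall
(London: Wiley)

Dimassi M and Sj\"ostrand J 1999 {\em Spectral Asymptotics in the
Semi-Classical Limit} (Cambridge: University Press)

Dobrushin R L 1956 {\em Ukrain. Mat. Zh.} {\bf 8} 127

Furstenberg H 1967 {\em Math. Systems Theory} {\bf 1} 1

Giraud O, Mac\'e N, Vernier E and Alet F 2022 {\em Phys. Rev. X} {\bf 12}
011006

Gomes S P 2018 {\em Nonlinearity} {\bf 31} 4108, arXiv:1504.07332

Hassell A 2010 {\em Ann. Math.} {\bf 171} 605

Helffer B, Martinez A and Robert D 1987 {\em Commun. Math. Phys.} {\bf 109}
313

Kallenberg O 1977 {\em Math. Proc. Camb. Phil. Soc.} {\bf 82} 301

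Makino H and Tasaki S 2003 {\em Phys. Rev. E} {\bf 67} 066205

Mehta M L 2004 {\em Random Matrices} 3rd edn (Amsterdam: Elsevier)

Percival I C 1973 {\em J. Phys. B: At. Mol. Phys.} {\bf 6} L229

Prosen T 1998 {\em J. Phys. A: Math. Gen.} {\bf 31} 7023

Prosen T and Robnik M 1994 {\em J. Phys. A: Math. Gen.} {\bf 27} 8059

Robnik M 1998 {\em Nonlinear Phenomena in Complex Systems} {\bf 1} 1,
arXiv:nlin/0003058

Robnik M and Prosen T 1997 {\em J. Phys. A: Math. Gen.} {\bf 30} 8787,
arXiv:chao-dyn/9706023

Vidmar G, St\"ockmann H-J, Robnik M, Kuhl U, H\"ohmann R and Grossmann S 2007
{\em J. Phys. A: Math. Theor.} {\bf 40} 13883

\end{document}
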